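# A short proof of the DSR$^{[2]}$ criterion for excluding Hopf bifurcation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Angeli, Banaji and Pantea showed that a condition on the cycles of the DSR$^{[2]}$ graph of a matrix product $AB$ prevents $-AB$ from having nonreal eigenvalues with positive real part. Their proof rests on a theorem of Banaji and Craciun, which is proved by cancelling terms in determinant expansions. We give a self-contained proof of about a page, including that theorem. The forbidden cycles are read off from a single real eigenvector. We also give direct proofs of the three structural theorems in the same paper.

## 1. The theorem

All matrices are real, with $A\in\mathbb R^{n\times m}$ and $B\in\mathbb R^{m\times n}$. Let $\mathcal Q(B)$ be the set of matrices with the sign pattern of $B$, and let $\mathcal Q_0(B)$ be its closure. A square matrix is $P_0$ if all its principal minors are nonnegative. We use the definitions of [1].

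**The DSR graph.** The graph $G_{A,B}$ has vertices $S_1,\dots,S_n$ and $R_1,\dots,R_m$. It has

- an arc $S_i\to R_k$, with the sign of $B_{ki}$, whenever $B_{ki}\ne0$;
- an arc $R_k\to S_i$, with the sign of $A_{ik}$, whenever $A_{ik}\ne0$.

Opposite arcs of equal sign count as one undirected edge. An edge that can be traversed from $R_k$ to $S_i$ has label $|A_{ik}|$. All other edges have label $\infty$.

Walks respect directions, and a *cycle* is a nonempty closed walk repeating no vertex or edge. A closed walk of length $2r$ is *even* if the product of its signs is $(-1)^r$, and *odd* otherwise. Its *gain* is
$$\frac{\text{product of the labels traversed from R to S}}{\text{product of the labels traversed from S to R}},$$
taken to be $\infty$ if any label is $\infty$. In [1], even cycles are called e-cycles, and cycles of gain 1 are called s-cycles.

Two cycles have *odd intersection* if they meet, can be traversed so as to agree on their common edges, and every component of their intersection is a path of odd length. The graph is **odd\*** if every even cycle has gain 1 and no two even cycles have odd intersection.

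**The DSR$^{[2]}$ graph.** Let $n\ge2$, and give $\Lambda^2\mathbb R^n$ the basis $e_i\wedge e_j$, $i<j$. The second additive compound of an $n\times n$ matrix $J$ is defined by
$$J^{[2]}(u\wedge v)=Ju\wedge v+u\wedge Jv .$$
Let $a_1,\dots,a_m$ be the columns of $A$. Let $L(A)$ be the matrix with columns $e_l\wedge a_k$, indexed by the pairs $(k,l)$. Its entry in row $\{l,i\}$ and column $(k,l)$ is $\operatorname{sgn}(i-l)A_{ik}$, and its other entries are zero. The DSR$^{[2]}$ graph is
$$G^{[2]}_{A,B}=G_{L(A),\,L(B^t)^t}.$$

The main result of [1] is the following criterion. It is announced in the abstract of [1] and assembled from Lemma 2.7, Remark 2.8, Theorem 2.18 and Section 3 there.

> **Theorem 1.** Suppose that $G^{[2]}_{A,B}$ is odd\*, and let $B'\in\mathcal Q_0(B)$. Then $(AB')^{[2]}$ is $P_0$. Moreover, for every nonnegative diagonal matrix $D$, all nonreal eigenvalues of $AB'+D$ have nonnegative real part.

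Thus, in a family of systems with Jacobians $-AB'-D$, no pair of nonreal eigenvalues can cross the imaginary axis.

## 2. Previous proofs, and what is new

The difficulty in Theorem 1 lies in the implication
$$G_{A,B}\text{ is odd}^*\ \Longrightarrow\ AB\text{ is }P_0, \tag{1}$$
which [1] quotes from Banaji and Craciun [2, 3]. The cycle condition goes back to Craciun and Feinberg [7]. I know of two methods for proving (1) or its versions for reaction networks.

*Cancellation.* Banaji and Craciun expand minors into signed matchings. They compute the relative sign of two terms from the cycles in the union of their matchings, and show that an even cycle of gain 1 makes two terms cancel. They then show that the cancellations can be carried out together. Kaltenbach [9] streamlines this approach by grouping terms into equivalence classes.

*Sign causality.* Shinar and Feinberg [11] orient a species–reaction graph using the signs of a hypothetical kernel vector. They pass to a source component, split it into blocks, and analyse the structure of the blocks in order to combine the associated inequalities. This approach yields sharper cycle conditions for reaction networks; see also Knight, Shinar and Feinberg [10].

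**The new contribution is the proof of Lemma 2 below**, which implies (1). We first select one R-vertex for each S-vertex, and only then take an eigenvector. After this selection, a source component is either a single cycle or already contains a forbidden intersection. In the first case we multiply inequalities around that cycle. The proof needs no permutation signs, cancellation of terms or block decomposition.

The two ingredients are separately known. The selection is the "child selection" expansion of Brehm and Fiedler [5] and Vassena [12]. Reading cycles from the signs of a vector is familiar from Gouzé [8], and source components are used in [11]. The simplification comes from combining them in this order.

Section 3 is the entire proof of Theorem 1 and quotes no result from these papers. Section 4 and the appendix cover the other theorems of [1] and are not needed for it.

## 3. The proof

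> **Lemma 2.** If $AB$ has a negative principal minor, then $G_{A,B}$ contains
>
> (a) an even cycle of gain greater than 1, or
>
> (b) two even cycles whose intersection is a single path, which both traverse from an S-vertex to an R-vertex.
>
> In particular, $G_{A,B}$ is not odd\*.

*Proof.* If some $A_{ik}B_{ki}<0$, then $S_i\to R_k\to S_i$ is an even cycle of gain $\infty$. So assume that $A_{ik}B_{ki}\ge0$ for all $i,k$.

**Step 1: an eigenvector.** Let $\alpha$ index a negative principal minor. Column $j$ of $AB$ is $\sum_k a_kB_{kj}$. By multilinearity of the determinant, there is a map $f:\alpha\to\{1,\dots,m\}$ such that
$$M=\big(A_{i,f(j)}B_{f(j),j}\big)_{i,j\in\alpha}$$
has negative determinant. The columns of $M$ are independent, so $f$ is injective and every $B_{f(j),j}$ is nonzero.

Since $\det(M+tI)$ is negative at $t=0$ and positive for large $t$, we have $Mx=-tx$ for some $t>0$ and real $x\ne0$. On the support of $x$, put $N_{ij}=x_iM_{ij}x_j$. Then
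$$N_{ii}\ge0,\qquad \sum_jN_{ij}=-tx_i^2<0. \tag{2}$$

**Step 2: even cycles.** Let $H$ be the digraph on the support of $x$ with an arc $j\to i$ whenever $N_{ij}<0$. By (2), it has no loops, and some arc enters every vertex.

Replace each vertex $j$ by the edge $S_j\to R_{f(j)}$, and each arc $j\to i$ by the edge $R_{f(j)}\to S_i$. These edges of $G_{A,B}$ are all distinct because $f$ is injective. A cycle $C$ of length $r$ in $H$ becomes a cycle $\widehat C$ of length $2r$ in $G_{A,B}$.

The sign of $\widehat C$ is that of $\prod M_{ij}$, taken over the arcs $j\to i$ of $C$. This is also the sign of $\prod N_{ij}$, in which each $x_i$ with $i\in C$ occurs twice. So the sign is $(-1)^r$, and $\widehat C$ is even. Cancelling the factors from $x$ and $B$ also gives
$$\operatorname{gain}(\widehat C)=\prod_{j\to i\text{ in }C}\frac{|A_{i,f(j)}|}{|A_{i,f(i)}|}=\prod_{j\to i\text{ in }C}\frac{|N_{ij}|}{N_{ii}}, \tag{3}$$
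where a zero denominator means gain $\infty$.

**Step 3: a source component.** Choose a strongly connected component $K$ of $H$ that no arc enters from outside. Following arcs backwards, we find a cycle $C$ in $K$.

Suppose that the only arcs ending on $C$ are those of $C$. Then, for each arc $j\to i$ of $C$, the entry $N_{ij}$ is the only negative entry in row $i$. By (2), $|N_{ij}|>N_{ii}$. Now (3) gives (a).

Otherwise some arc $j\to i$ not in $C$ ends on $C$, and $j\in K$. Take a shortest path from $C$ to $j$, possibly of length zero, and let $h$ be its first vertex. Let $P$ be the part of $C$ from $i$ to $h$, a single vertex if $i=h$. Then $P$, the shortest path and the arc $j\to i$ form a cycle $C'$ that meets $C$ exactly in $P$. Hence $\widehat C$ and $\widehat{C'}$ meet exactly in a path from $S_i$ to $R_{f(h)}$. This gives (b). ∎

*Proof of Theorem 1.* Replacing $B$ by $B'$ only deletes S-to-R arcs from $G^{[2]}_{A,B}$, which preserves the odd\* property. So we may take $B'=B$. For $i<j$,
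$$L(A)L(B^t)^t(e_i\wedge e_j)=\sum_k\big(B_{kj}\,e_i\wedge a_k-B_{ki}\,e_j\wedge a_k\big)=e_i\wedge ABe_j+ABe_i\wedge e_j .$$
This is the factorisation found in [1]:
$$(AB)^{[2]}=L(A)L(B^t)^t. \tag{4}$$
Lemma 2, applied to these two factors, shows that $X=(AB)^{[2]}$ is $P_0$.

Suppose that $J=AB+D$ has a nonreal eigenvalue $\lambda$ with negative real part, and let $z$ be an eigenvector. Then $z\wedge\bar z\ne0$ is an eigenvector of $J^{[2]}=X+D^{[2]}$ with eigenvalue $\lambda+\bar\lambda<0$. So $X+E$ is singular, where $E=D^{[2]}-(\lambda+\bar\lambda)I$ is a positive diagonal matrix. But expanding over the principal submatrices $X_\alpha$ gives
$$\det(X+E)=\sum_\alpha\det X_\alpha\prod_{p\notin\alpha}E_{pp}\ \ge\ \det E>0,$$
a contradiction. ∎

**Remark.** The proof needs only that $G^{[2]}_{A,B}$ contains neither (a) nor (b). This hypothesis is of the sharper kind studied in [10, 11], and it is strictly weaker than odd\*. For example, take $B=I_3$ and $A=I_3+c\Pi$, where $\Pi$ is the permutation matrix of a 3-cycle and $0<c<1$. The only cycle of $G^{[2]}_{A,B}$ is even and has gain $c^3<1$.

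## 4. The structural theorems

The next three results are Theorem 6.1 (with Corollary 6.2), Theorem 6.4 and Theorem 6.5 of [1]. There they are derived from a general theory of projections of DSR$^{[2]}$ cycles, which we do not need.

We use one symmetry. The graph $G_{A^t,B^t}$ is $G_{A,B}$ with its arcs reversed and its two vertex classes interchanged, and $A^tB^t=(BA)^t$ has the same nonzero eigenvalues as $AB$.

> **Theorem 3.** Suppose that $A_{ik}B_{ki}\ge0$ for all $i,k$, and that all even 4-cycles and all odd 6-cycles of $G_{A,B}$ have gain 1. If $n=3$, then $G^{[2]}_{A,B}$ is odd\* and $(AB)^{[2]}$ is $P_0$. If $n=3$ or $m=3$, all nonreal eigenvalues of $AB$ have nonnegative real part.

*Proof.* We follow the idea of [1], working directly with three vertices. By symmetry and Theorem 1, it suffices to show that $G^{[2]}_{A,B}$ is odd\* when $n=3$.

This graph has no parallel edges and has three S-vertices, so its cycles have length 4 or 6. Its R-vertices have degree at most two. Hence no component of an intersection of two cycles ends at an R-vertex, and there are no odd intersections.

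For distinct $i,j,l$, a step $\{l,i\}\to(k,l)\to\{l,j\}$ copies the step $S_i\to R_k\to S_j$ of $G_{A,B}$. The labels agree, and the product of the signs is reversed exactly when $l=2$.

A 4-cycle has two steps with the same $l$. It therefore copies a 4-cycle of the same parity and gain. If it is even, its gain is 1.

A 6-cycle has one step for each $l$. For instance, $\{1,2\}\to\{1,3\}\to\{2,3\}\to\{1,2\}$ copies steps from $S_2$ to $S_3$, from $S_1$ to $S_2$, and from $S_3$ to $S_1$. In either direction of travel, the copied steps can be reordered into a closed walk $W$ of the same gain and opposite parity.

Suppose the 6-cycle is even, so that $W$ is odd. If $W$ is a cycle, its gain is 1 by hypothesis. Otherwise $W$ has the form
$$S_i\to R_k\to S_j\to R_k\to S_l\to R_h\to S_i .$$
Deleting the detour through $S_j$, which runs along an undirected edge, preserves the gain and leaves an even closed walk of length 4. If $h\ne k$, this is an even 4-cycle. If $h=k$, it retraces two undirected edges. In both cases its gain is 1. ∎

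The other two theorems follow from diagonal scaling. We use two elementary facts.

*Scaling.* Given positive numbers $c_{ik}$ on the edges $S_iR_k$ of a forest, there are positive $u_i,v_k$ with $u_iv_k=c_{ik}$ on every edge. To find them, fix one value in each component and propagate along the edges. Write $U=\operatorname{diag}(u_i)$ and $V=\operatorname{diag}(v_k)$.

*Similarity.* Conjugating $J$ by $U$ conjugates $J^{[2]}$ by $\operatorname{diag}(u_iu_j)$. This preserves the eigenvalues and principal minors of both matrices.

> **Theorem 4.** Suppose that every cycle of $G_{A,A^t}$ has gain 1, and let $B\in\mathcal Q_0(A^t)$. If each column of $A$ has at most two nonzero entries, then $AB$ and $(AB)^{[2]}$ are $P_0$, and all eigenvalues of $AB$ have nonnegative real part. The last conclusion also holds with rows in place of columns.

*Proof.* By symmetry it suffices to treat columns. Solve $u_iv_k=|A_{ik}|$ on a maximal spanning forest of $G_{A,A^t}$. Each remaining edge closes a cycle of gain 1, so its equation holds as well. Thus $A=U\Sigma V$, where $\Sigma$ is the matrix of signs of $A$.

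Put $Y=VBU\in\mathcal Q_0(\Sigma^t)$ and $J=U^{-1}ABU=\Sigma Y$. If $Y_{kj}\ne0$, then column $k$ of $\Sigma$ has at most one nonzero entry outside row $j$. Hence
$$\sum_{i\ne j}|J_{ij}|\le\sum_k|Y_{kj}|=J_{jj}.$$
So $J$ is weakly diagonally dominant by columns, with nonnegative diagonal. The same holds for $J^{[2]}$, because
$$J^{[2]}(e_i\wedge e_j)=(J_{ii}+J_{jj})\,e_i\wedge e_j+\sum_{l\ne i,j}\big(J_{li}\,e_l\wedge e_j+J_{lj}\,e_i\wedge e_l\big).$$
By Gershgorin's theorem, every principal submatrix of $J$ or $J^{[2]}$ has its spectrum in the closed right half-plane. Being real, it has nonnegative determinant. ∎

> **Theorem 5.** Suppose that $G_{F,F^t}$ is acyclic and $A,B^t\in\mathcal Q_0(F)$. Then $AB$ and $(AB)^{[2]}$ are $P_0$, and all eigenvalues of $AB$ are real and nonnegative.

The statement in [1] asserts only nonnegative real parts. The proof below is the classical symmetrisation on a tree, and I claim no novelty for it. See Banaji and Rutherford [4] for such matrix products.

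*Proof.* The conclusions are preserved under limits, so assume $A,B^t\in\mathcal Q(F)$. Solve $u_iv_k=\sqrt{B_{ki}/A_{ik}}$ on the forest $G_{F,F^t}$. Then $B=V^2A^tU^2$, so
$$UABU^{-1}=ZZ^t,\qquad Z=UAV .$$
By (4), $(ZZ^t)^{[2]}=L(Z)L(Z)^t$. Both $ZZ^t$ and its compound are therefore positive semidefinite, which gives all the conclusions. ∎

## Appendix: the rest of Theorem 2.18 of [1]

That theorem summarises earlier work. Its implications are either immediate from the definitions or follow from the four statements below, including their cases $B=A^t$. A square matrix $X$ is *sign nonsingular* if every matrix in $\mathcal Q(X)$ is nonsingular, and *sign singular* if every such matrix is singular.

**(i)** *If $G_{A,B}$ is odd\*, then $AB'$ is $P_0$ for all $B'\in\mathcal Q_0(B)$.*

This is Lemma 2, since $G_{A,B'}$ is also odd\*.

**(ii)** *$G_{A,B}$ has no even cycle if and only if $A'B'$ is $P_0$ for all $A'\in\mathcal Q_0(A)$ and $B'\in\mathcal Q_0(B)$.*

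An even cycle of $G_{A',B'}$ is also one of $G_{A,B}$, so Lemma 2 gives the forward direction. Conversely, given an even cycle of length $2r$, keep only the entries of $A$ and $B$ that define its arcs. On its S-vertices, $A'B'$ is then a weighted cyclic permutation matrix. Its determinant has sign $(-1)^{r-1}(-1)^r=-1$.

**(iii)** *$AB$ is $P_0$ for all $B\in\mathcal Q_0(A^t)$ if and only if every square submatrix of $A$ is singular or sign nonsingular.*

A matrix is sign nonsingular exactly when its determinant expansion has a nonzero term and all nonzero terms have the same sign [6, Chapter 1]. So the second condition says that $T\det X\ge0$ for every square submatrix $X$ of $A$ and every term $T$ of $\det X$. The expansion in Step 1 writes each principal minor of $AB$ as a nonnegative combination of such products. Conversely, $T\det X$ is a principal minor of $AB$ when $B$ keeps only the entries of $A^t$ that occur in $T$.

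**(iv)** *$A'B$ is $P_0$ for all $A'\in\mathcal Q_0(A)$ and $B\in\mathcal Q_0(A^t)$ if and only if every square submatrix of $A$ is sign singular or sign nonsingular.*

Apply (iii) to every $A'\in\mathcal Q(A)$ and take limits.
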